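\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\TS}{\mathit{TS}}
\newcommand{\valid}{\mathit{valid}}
\newcommand{\allowed}{\mathit{allowed}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\modelsg}{\models_{\mathcal{G}}}

\title{Hyperproperty Verification as CHC Satisfiability:\\ A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Itzhaky, Shoham and Vizel reduced the verification of $\forall^*\exists^*$ hyperproperties to the satisfiability of Constrained Horn Clauses (CHCs). Their main theorem says that a non-Horn system, whose unknowns are an invariant and an arbiter, is equi-satisfiable to a system of CHCs, with efficient translations of models in both directions. They prove it by rewriting one system into the other through two intermediate systems.

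We give a proof of three short paragraphs that involves no rewriting. Both systems ask for the same object, a set of moves with a closure property. The non-Horn clause only says how to recover the invariant from this set, and the CHCs describe its complement. The same object yields direct proofs that the reduction is sound and complete for $k$-safety and for the game semantics with finite branching, and sound with infinite branching.
\end{abstract}

\section{Introduction}

A hyperproperty~\cite{CS10} constrains several executions of a system at once. To prove one, a verifier typically needs an alignment of the executions, a rule for building the existentially quantified ones, and an invariant that relates them. The first two are choices, made by an \emph{arbiter}. The requirement that the arbiter always has a choice is a disjunction of unknown predicates, so the natural first-order encoding~\cite{SGSV19,UTK21} is not Horn.

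Itzhaky, Shoham and Vizel~\cite{ISV} showed that the disjunction can be removed. Their main theorem turns every system of a certain shape into equi-satisfiable CHCs and translates models back and forth. Their reductions for $k$-safety and for $\forall^*\exists^*$ properties are instances of it. The proof is a chain of formula manipulations, along which the models are translated and the translations are then composed.

We show that the chain is unnecessary. Collect all the moves that the arbiter permits from states of the invariant. The non-Horn clause says that the invariant is \emph{exactly} the set of states at which this collection answers every input. The invariant therefore carries no information of its own, and what remains is a condition on a single set of moves. The CHCs are that condition, written in contrapositive form.

\smallskip\noindent
Our contributions are:
\begin{itemize}
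\item A direct proof of the transformation theorem of~\cite{ISV}, in full generality and with the same translations of models (Sec.~\ref{sec:trans}).
\item Self-contained proofs that the resulting CHCs are correct for $k$-safety (Sec.~\ref{sec:safety}) and for $\forall^*\exists^*$ properties (Sec.~\ref{sec:beyond}). These proofs do not pass through the non-Horn encoding.
\end{itemize}
The theorems, the encodings and the translation formulas are due to~\cite{ISV}; what we change is the argument. No result from the literature is used in the proofs.

\section{Overview}

\subsection{Motivating Example}\label{sec:example}

Consider a program with one bit $x$, which each step overwrites with an arbitrary value. We want to show that if $x_1=x_2$ initially, then for every trace $\pi_1$ some trace $\pi_2$ keeps $x_1=x_2$ forever. In each round an opponent announces the next bit $w$ of $\pi_1$, and we reply with the next bit $u$ of $\pi_2$. The obvious proof consists of the invariant $\Inv := (x_1=x_2)$ and the arbiter $A_u := (w=u)$, where $A_u$ tells when the reply $u$ is permitted.

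\subsection{Our Approach: One Set of Moves}

Merge the two parts of this proof into the set
\[
X=\{((x_1,x_2),w,u) \mid x_1=x_2 \text{ and } w=u\}.
\]
Nothing is lost: the invariant consists of the states at which $X$ has a reply to both values of $w$. Call these states \emph{covered}. The proof now says that the initial states are covered, and that every move in $X$ is harmless and leads to a covered state.

A state fails to be covered when, for some $w$, \emph{all} replies are missing from $X$. This is a conjunction of facts about the complement of $X$, which is why the condition on the complement is Horn. The complement is the family of ``doomed'' predicates of~\cite{ISV}, here $D_u := (x_1\neq x_2 \lor w\neq u)$.

\section{Background}

\paragraph{First Order Logic}
We work in many-sorted logic with nonempty sorts, modulo a theory $\T$. A \emph{constraint} is a formula over the signature of $\T$. A \emph{system} is a finite set of universally closed formulas that may also mention unknown predicates. A \emph{model} of a system is a model of $\T$ together with relations for the unknowns that make all its formulas true. A \emph{solution} defines the unknowns by constraints, so that the formulas hold in every model of $\T$.

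A \emph{CHC} is an implication whose body is a conjunction of a constraint and unknown atoms, and whose head is an unknown atom or $\bot$.

All our arguments take place in one arbitrary, fixed model of $\T$. In Secs.~\ref{sec:safety} and~\ref{sec:beyond}, this model also interprets the transition system, and satisfiability refers to it.

\paragraph{Transition Systems}
A transition system $\TS$ is given by constraints $\Init(V)$ and $\Tr(V,a,V')$, where the variable $a$ ranges over a set $\Lambda$ of labels. As in~\cite{ISV}, every state has a successor. The system is \emph{deterministic} if every state has exactly one successor for each label. A \emph{trace} is an infinite path of states.

\paragraph{Hyperproperties}
We use the fragment of OHyperLTL~\cite{BF22} studied in~\cite{ISV}, with the semantics given in the latter. Its formulas are
\[
\varphi \;=\; \psi\to\forall\pi_1{:}\xi_1,\dots,\pi_l{:}\xi_l\cdot\exists\pi_{l+1}{:}\xi_{l+1},\dots,\pi_k{:}\xi_k\cdot\square\phi .
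\]
Here each $\xi_i$ is a constraint on one state, and $\psi,\phi$ are constraints on \emph{composed states} $s=(s_1,\dots,s_k)$. The \emph{observations} of the $i$-th trace are its positions that satisfy $\xi_i$. Traces $t_1,\dots,t_k$ satisfy $\square\phi$ if, whenever all of them have an $n$-th observation, the tuple of $n$-th observations satisfies $\phi$.

We write $\TS\models\varphi$ if, for every tuple $s$ of initial states satisfying $\psi$ and all traces from $s_1,\dots,s_l$, there are traces from $s_{l+1},\dots,s_k$ such that the $k$ traces satisfy $\square\phi$. The case $l=k$ is \emph{$k$-safety}.

\section{General Transformation to CHCs}\label{sec:trans}

Let $U$ be a finite set, let $\V,\W$ be disjoint vectors of variables with fresh copies $\V',\W'$, and let $\alpha,\beta,\gamma_u,\delta_u$ be arbitrary constraints. Fig.~\ref{fig:schemes} shows the two systems of~\cite{ISV}. System~(a) has unknowns $\Inv$ and $A_u$. System~(b) has unknowns $D_u$ and consists of CHCs.

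\begin{figure}[ht]
\[
\begin{array}{lr@{\;\to\;}l}
\text{(a1)} & \alpha(\V) & \Inv(\V)\\
\text{(a2)} & \Inv(\V)\land\beta(\V) & \bot\\
\text{(a3)} & \Inv(\V)\land A_u(\V,\W)\land\gamma_u(\V,\W) & \bot\\
\text{(a4)} & \Inv(\V)\land A_u(\V,\W)\land\delta_u(\V,\V',\W) & \Inv(\V')\\
\text{(a5)} & \Inv(\V) & \bigvee_{u\in U}A_u(\V,\W)\\[1.2em]
\text{(b1)} & \bigwedge_{u\in U}D_u(\V,\W)\land\alpha(\V) & \bot\\
\text{(b2)} & \beta(\V) & D_u(\V,\W)\\
\text{(b3)} & \gamma_u(\V,\W) & D_u(\V,\W)\\
\text{(b4)} & \bigwedge_{u'\in U}D_{u'}(\V',\W')\land\delta_u(\V,\V',\W) & D_u(\V,\W)
\end{array}
\]
\caption{Systems (a) and (b). A line with a free index $u$ stands for one formula per $u\in U$.}
\label{fig:schemes}
\end{figure}

In this section a \emph{state} $s$ is a valuation of $\V$, an \emph{input} $w$ is a valuation of $\W$, and a \emph{move from $s$} is a triple $(s,w,u)$ with $u\in U$.

\begin{definition}[Certificate]
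The states \emph{covered} by a set $X$ of moves are
\[
\cov(X)=\{s\mid \text{for every $w$ there is $u$ with } (s,w,u)\in X\}.
\]
The set $X$ is a \emph{certificate} if
\begin{itemize}
\item[(C1)] every state satisfying $\alpha$ is covered, and
\item[(C2)] for every $(s,w,u)\in X$, both $\beta(s)$ and $\gamma_u(s,w)$ are false, and every $s'$ with $\delta_u(s,s',w)$ is covered.
\end{itemize}
\end{definition}

There is always at least one input (exactly one if $\W$ is empty). Hence $X$ contains a move from each covered state. In particular, by (C2), a certificate covers no state that satisfies $\beta$.

\begin{theorem}[\cite{ISV}]\label{thm:main}
Systems \textup{(a)} and \textup{(b)} are equi-satisfiable: each is satisfiable iff a certificate exists. Models are translated by
\[
\begin{array}{ll}
\text{from \textup{(a)} to \textup{(b)}:} & D_u:=\lnot(\Inv\land A_u),\\[2pt]
\text{from \textup{(b)} to \textup{(a)}:} & \Inv:=\forall\W\cdot\bigvee_{u\in U}\lnot D_u,\qquad A_u:=\lnot D_u .
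\end{array}
\]
\end{theorem}

\begin{proof}
\emph{Models of \textup{(b)} are the complements of certificates.}
Let $X=\{(s,w,u)\mid\lnot D_u(s,w)\}$. A state $s$ is uncovered iff $\bigwedge_u D_u(s,w)$ holds for some $w$. So (b1) is (C1), and (b2)--(b4) are the contrapositives of the three demands of (C2).

\emph{A model of \textup{(a)} gives a certificate.}
Let $X=\{(s,w,u)\mid\Inv(s)\land A_u(s,w)\}$. Every state of $\Inv$ is covered by (a5), and $X$ has no move from any other state, so
\begin{equation}\label{eq:key}
\cov(X)=\Inv .
\end{equation}
Hence (a1) is (C1), and (a2)--(a4) give (C2). Complementing $X$ gives the first translation.

\emph{A certificate $X$ gives a model of \textup{(a)}.}
Take \eqref{eq:key} as the definition of $\Inv$, and let $A_u(s,w)$ mean $(s,w,u)\in X$. Then (a5) holds by definition, (a1) is (C1), and (a2)--(a4) follow from (C2). When $X$ is the complement of $D$, this is the second translation.
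\end{proof}

The translations are fixed formulas with $O(|U|)$ atoms in total, so they are efficient. They do not depend on the model of $\T$, so they also map solutions to solutions. This completes the proof of the main theorem of~\cite{ISV}. The next two sections apply the notion of a certificate to hyperproperties.

\section{Encoding $k$-Safety Verification as CHCs}\label{sec:safety}

\subsection{Schedules and Runs}

This subsection applies to any $l\le k$. Let $\V=V_1\cup\dots\cup V_k$, so that the states of Sec.~\ref{sec:trans} are composed states. From now on,
\[
\alpha:=\psi\land\textstyle\bigwedge_i\Init(V_i),\qquad
\beta:=\lnot\phi\land\textstyle\bigwedge_i\xi_i(V_i).
\]
A composed state is \emph{bad} if it satisfies $\beta$. It is a \emph{joint observation} if $s_i\models\xi_i$ for all $i$.

A \emph{schedule} is a nonempty set $M\subseteq\{1,\dots,k\}$, and $\mathbb{M}$ is the set of schedules. With label variables $\Lv=(a_1,\dots,a_k)$, a step under $M$ is described by
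\[
\Delta_M(\V,\V',\Lv):=\textstyle\bigwedge_{i\in M}\Tr(V_i,a_i,V_i')\land\bigwedge_{i\notin M}V_i'=V_i .
\]
The schedule $M$ is \emph{valid} at $s$, written $\valid_M(s)$, if either $s_i\not\models\xi_i$ for all $i\in M$, or $s$ is a joint observation and $M=\{1,\dots,k\}$. Every composed state has a valid schedule.

A \emph{run} is an infinite sequence of steps under valid schedules. Its $i$-th \emph{track} is the path of $\TS$ traced by component $i$ during the steps that schedule $i$. A track may be finite, and it can always be extended to a trace.

\begin{lemma}\label{lem:run}
Let $t_1,\dots,t_k$ be traces that extend (or equal) the tracks of a run. The run avoids the bad states iff $t_1,\dots,t_k$ satisfy $\square\phi$.
\end{lemma}

\begin{proof}
By validity, a step from a joint observation advances all components, and any other step advances only components that are not at an observation. So all components leave their observations together, and the run's $n$-th visit to a joint observation is the tuple of $n$-th observations of $t_1,\dots,t_k$.

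It remains to show that the run misses no such tuple. Suppose it makes only $N<\infty$ visits. Some component $i$ is scheduled infinitely often, so it eventually leaves every position of $t_i$. Thus $t_i$ has exactly $N$ observations, and there is no $(N+1)$-st tuple.
\end{proof}

\subsection{The CHC Encoding}

Let $l=k$. Instantiate Fig.~\ref{fig:schemes} with $\W$ empty and
\[
U=\mathbb{M},\qquad \gamma_M=\lnot\valid_M,\qquad \delta_M=\exists\Lv\cdot\Delta_M .
\]
A move is then a pair $(s,M)$.

\begin{theorem}[\cite{ISV}]\label{thm:safety}
This instance of \textup{(b)}, and hence of \textup{(a)}, is satisfiable iff $\TS\models\varphi$.
\end{theorem}

\begin{proof}
Let $X$ be a certificate, and let $t_1,\dots,t_k$ be traces whose first states satisfy $\alpha$. Starting there, repeatedly choose a move $(s,M)\in X$ from the current composed state $s$, and advance the components in $M$ along their traces. By (C1) and (C2), this yields a run inside $\cov(X)$. The run avoids the bad states, so the traces satisfy $\square\phi$ by Lemma~\ref{lem:run}.

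Conversely, assume $\TS\models\varphi$. Let $R$ be the set of composed states reachable from $\alpha$ by steps under valid schedules. Each of them lies on a run from $\alpha$, so none is bad, by Lemma~\ref{lem:run}. The set $X=\{(s,M)\mid s\in R \text{ and } \valid_M(s)\}$ has $\cov(X)=R$, and is therefore a certificate.
\end{proof}

\section{Encoding $\forall^*\exists^*$ Hyperproperties as CHCs}\label{sec:beyond}

\subsection{Game Semantics}

We use the game of~\cite{BF22} in the form given in~\cite{ISV}, where $\TS$ is deterministic. A play starts at any composed state satisfying $\alpha$. In a round that starts at $s$, the falsifier announces labels $w\in\Lambda^l$. The verifier then picks a schedule $M$ valid at $s$ and labels $e\in\Lambda^{k-l}$. The play continues from the unique $s'$ with $\Delta_M(s,s',we)$, which we call a \emph{legal reply} to $(s,w)$.

A \emph{strategy} assigns a legal reply to each pair $(s,w)$. It is \emph{winning} if no play that follows it visits a bad state. We write $\TS\modelsg\varphi$ if a winning strategy exists.

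\begin{remark}
The soundness of the game, namely that $\TS\modelsg\varphi$ implies $\TS\models\varphi$~\cite{BF22}, follows from Lemma~\ref{lem:run}. Given a starting state and traces $t_1,\dots,t_l$ from it, let the falsifier always announce a label of the next untraversed transition of each $t_i$. Against a winning strategy, the play is a run that avoids the bad states, and $t_1,\dots,t_l$ extend its first $l$ tracks. Any traces extending the other tracks are the required witnesses.
\end{remark}

Write $\Lv^\forall=(a_1,\dots,a_l)$ and $\Lv^\exists=(a_{l+1},\dots,a_k)$. In both encodings below, $\W=\Lv^\forall$.\footnote{The figure that displays the $\forall^*\exists^*$ CHCs in the arXiv text of~\cite{ISV} omits the argument $\Lv^\forall$ of the predicates $D_u$. We keep it, as their general transformation prescribes. It is needed: in the example of Sec.~\ref{sec:example}, the reply must depend on $w$.}

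\subsection{Finite Branching}

Suppose that $\Lambda^{k-l}$ is finite. Instantiate Fig.~\ref{fig:schemes} with
\[
U=\mathbb{M}\times\Lambda^{k-l},\qquad
\gamma_{M,e}=\lnot\valid_M,\qquad
\delta_{M,e}=\Delta_M[\Lv^\exists\mapsto e].
\]

\begin{theorem}[\cite{ISV}]\label{thm:finite}
This instance of \textup{(b)}, and hence of \textup{(a)}, is satisfiable iff $\TS\modelsg\varphi$.
\end{theorem}

\begin{proof}
Let $X$ be a certificate. For $s\in\cov(X)$ and any $w$, choose $u$ with $(s,w,u)\in X$. By (C2) the schedule in $u$ is valid, so some $s'$ with $\delta_u(s,s',w)$ is a legal reply. Let the verifier play it; by (C2) it is covered. At uncovered states let the verifier play any legal reply. By (C1), all plays stay in $\cov(X)$, which contains no bad state.

Conversely, let $\chi$ be a winning strategy, and let $R$ be the set of composed states on the plays that follow it. Let $X$ consist of the moves $(s,w,u)$ such that $s\in R$, the schedule in $u$ is valid at $s$, and $\delta_u(s,\chi(s,w),w)$ holds. Every legal reply arises from some $u$, so $\cov(X)=R$, which gives (C1). For a move in $X$, the state $s$ is not bad, the schedule is valid, and the only $\delta_u$-successor is $\chi(s,w)\in R$. This gives (C2).
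\end{proof}

\subsection{Infinite Branching}

For arbitrary $\Lambda$, the encoding of~\cite{ISV} lets the verifier choose from a finite set $P$ of constraints $p(\V)$, called restrictions. Take $U=\mathbb{M}\times P$, $\gamma_{M,p}=\lnot\valid_M$, and
\begin{align*}
\allowed_{M,p}(\V,\W)&:=\exists\V',\Lv^\exists\cdot\big(\Delta_M\land p(\V')\big),\\
\delta_{M,p}(\V,\V',\W)&:=(\exists\Lv^\exists\cdot\Delta_M)\land\big(\allowed_{M,p}(\V,\W)\to p(\V')\big).
\end{align*}

\begin{theorem}[\cite{ISV}]\label{thm:infinite}
If this instance of \textup{(b)}, or equivalently of \textup{(a)}, is satisfiable, then $\TS\modelsg\varphi$.
\end{theorem}

\begin{proof}
The first half of the previous proof needs only one fact about $\delta_u$: if the schedule in $u$ is valid at $s$, then some $s'$ with $\delta_u(s,s',w)$ is a legal reply to $(s,w)$. For $u=(M,p)$, take a witness $s'$ of $\allowed_{M,p}(s,w)$ if there is one. Otherwise, take the result of any step from $s$ under $M$ with universal labels $w$.
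\end{proof}

\section{Comparison of the Proofs}

The proof of Theorem~\ref{thm:main} in~\cite{ISV} is elementary, but it has several stages. It replaces some occurrences of $\Inv$ by $\bigvee_u(\Inv\land A_u)$ and splits a disjunctive body. It then argues that (a5) can be dropped because models can be repaired, introduces fresh predicates for $\Inv\land A_u$, and applies a Horn renaming. This produces two intermediate systems and two pairs of model translations. The translations are composed, and the result is reported as checked with Z3.

Our proof has no intermediate system, no repair of models and no appeal to a solver. It consists of one definition and the equation~\eqref{eq:key}, which is derived in one direction and used as a definition in the other. The equation is implicit in~\cite{ISV}, in the first rewriting step and in the formula for $\Inv$. Our observation is that it suffices by itself.

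The applications also become shorter. In~\cite{ISV}, each is proved for system~(a) and then carried through the whole transformation, and the $k$-safety case is a sketch that adapts~\cite{SGSV19}. Here, the correctness of the CHCs in Theorems~\ref{thm:safety}, \ref{thm:finite} and~\ref{thm:infinite} uses only the first paragraph of the proof of Theorem~\ref{thm:main}.

\section{Related Work}

\paragraph{Hyperproperties}
The closest work is~\cite{ISV}, and we know of no other published proof of its transformation theorem. The joint encoding of an alignment and an invariant comes from Shemer et al.~\cite{SGSV19}. Unno et al.~\cite{UTK21} solve such non-Horn constraints with a dedicated procedure. The game reading of existential trace quantifiers is due to Coenen et al.~\cite{CFST19}. Beutner and Finkbeiner~\cite{BF22} extended it to infinite-state systems, and added schedules and restrictions.

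\paragraph{Safety Games and Horn Clauses}
Zhu et al.~\cite{ZTLPV17} reduce finite safety games to propositional Horn satisfiability. They describe a winning region by clauses with at most one negative literal and then negate every variable, a case of the renaming studied by Lewis~\cite{Lewis78}. This does not prove Theorem~\ref{thm:main}, since (a4) has two unknown atoms in its body. However, the idea of obtaining Horn clauses by complementation is already there, as is the standard correspondence between strategies and closed sets that we use in Theorem~\ref{thm:finite}. For infinite-state games, Faella and Parlato~\cite{FP23} give a reduction to CHCs when the safety player has boundedly many moves, and Beyene et al.~\cite{BCPR14} use Horn clauses with existential heads.

\paragraph{Nondeterministic Strategies}
A certificate is essentially a nondeterministic winning strategy in a safety game, represented by the moves it permits. This notion is classical; see, for example, Bernet, Janin and Walukiewicz~\cite{BJW02}.

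\section{Conclusion}

The non-Horn system and the CHCs of~\cite{ISV} describe the same kind of object, a set of moves that covers the initial states and leads safely back to the states it covers. The first presents it as an invariant and an arbiter, and the second as a complement. This proves the transformation theorem with its translations of models, and it connects the CHCs directly to traces and winning strategies.

\end{document}
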